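\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\swapnumbers
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{coro}[defin]{Corollary}
\newtheorem{conj}[defin]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\title{Holomorphic Orbifold Theories\\ and the Converse of the Lin--Pei Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjectural relation between two-dimensional field theories and topological modular
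forms led Lin and Pei to predict that $12/\gcd(12,n)$ divides $\dim V_n$ for every
holomorphic vertex operator algebra $V$ of central charge $24n$. We prove the converse: there
is no other linear congruence. More precisely, in every central charge $c$ the characters of
bosonic holomorphic theories span, over $\Z$, all modular functions with admissible pole that
come from topological modular forms. If $24\nmid c$ or $288\mid c$, this determines the span
completely. The proof uses the twisted sectors of permutation orbifolds to define nonlinear
operations on virtual characters, together with seven explicit lattices.

We do not prove the predicted divisibility itself, but we reduce it to the single statement
$6\mid\dim V_n$ for infinitely many $n\equiv2\pmod{12}$. Finally we show that, when $c$ is
allowed to vary, the low-lying degeneracies of a single theory can be given arbitrary residues
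modulo any integer.
\end{abstract}

\section{Introduction}

The character of a holomorphic vertex operator algebra (VOA) of central charge $c$ is a
modular function with integral coefficients and a pole of order $c/24$ at the cusp
\cite{zhu,hoehn}. The functions allowed by these conditions form a free abelian group $\cR_c$
of rank $\lfloor c/24\rfloor+1$. It is easy to see that characters span $\cR_c\otimes\Q$:
tensor products of the theories of the $E_8$ lattice and the Leech lattice suffice. Over $\Z$
the matter is more delicate. To determine the subgroup $\cG_c\subset\cR_c$ generated by the
characters is to find all linear congruences obeyed by the spectra of holomorphic theories,
and such congruences do exist. For $c=24$ the number $\dim V_1$ is always a multiple of $12$
\cite{sch,ems}.

A conceptual source of congruences is the proposal of Stolz and Teichner \cite{st} that
two-dimensional $(0,1)$ supersymmetric field theories represent classes in the spectrum $\TMF$
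of topological modular forms. A holomorphic theory may be regarded as such a theory with
trivial right-moving part. The map from $\pi_*\TMF$ to modular forms is not surjective
\cite{hop}, and its image singles out a subgroup $\cT_c\subset\cR_c$. In this way Lin and Pei
\cite{lp} arrived at the conjecture $\cG_c\subset\cT_c$. They checked it in large families of
examples, including permutation orbifolds, and observed that it excludes infinitely many of
the extremal theories of \cite{hoehn,wit}.

The proposal of \cite{st} also has a realization side. Is every class allowed by $\TMF$
accounted for by holomorphic theories, or do these very special theories obey further
congruences? For holomorphic $N=1$ superconformal theories, whose index is a single integer,
this question was raised by Gaiotto and Johnson-Freyd \cite{gjf}. They attained the predicted
minimal index for $c=12k$, $k\le5$. Albert, Kaidi and Lin \cite{akl} studied it further, with a
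view to the periodicity class of $\TMF$. In the bosonic case the index is a whole modular
function, so there are about $c/24$ independent integers to control. Our main result, Theorem
\ref{t-main}, answers the question in this case:
\begin{equation}\label{e-intro}
\cT_c\subset\cG_c\qquad\text{for all }c\in8\Z_{\ge0}.
\end{equation}
If $24\nmid c$ or $288\mid c$ then $\cT_c=\cR_c$, and (\ref{e-intro}) determines $\cG_c$. In
the remaining central charges the divisibility predicted in \cite{lp} is the only linear
congruence that can hold. Whether it does hold remains open.

The difficulty lies at the primes $2$ and $3$. Tensor products of theories with $c\le24$ reach
the $k$-th element of the natural basis of $\cR_c$ only up to a factor $12^k$. Lattice theories
cannot suffice either. Their non-zero vectors come in pairs, and by a theorem of Borcherds
\cite[Theorem 12.1]{bor} the constant term of their characters in central charge $24n>0$ is
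divisible by $24$. What removes the superfluous factors is the contribution of twisted sectors.
The cyclic permutation orbifold of order $p$ defines an operation $P_p$ on characters whose
nonlinear part is $f^p/p$. It extends to differences of characters, and on these it can lower
the $p$-adic valuation.

The formulae for permutation orbifold characters are classical \cite{ks,dmvv,ban}. Their
interpretation as power operations is due to Ganter \cite{gan}, and their use in testing
divisibility goes back to \cite{lp,akl}. The existence of the orbifold theories rests on
\cite{flm,dgm,bdm,miy,cm,ems}. Our contribution is the integral generation theorem and its
consequences. No result on $\TMF$ enters the proofs.

In Section \ref{s-rings} we define the rings $\cR$, $\cG$ and $\cT$. Section \ref{s-orb}
contains the two orbifold constructions and the lattice computations. In Section \ref{s-main}
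we prove (\ref{e-intro}), apply it to the conjecture of \cite{lp}, and conclude with a result
on the degeneracies of individual theories.

\section{Holomorphic Theories and Modular Functions}\label{s-rings}

\subsection{The ring of characters}

\begin{defin}
A holomorphic theory is a simple, self-dual, rational and $C_2$-cofinite VOA $V$ of CFT type
whose only irreducible module is $V$. We write
\[ \ch V=\sum_{m\ge0}\dim V_m\,q^m\in\Z[[q]]. \]
\end{defin}

Tensor products of holomorphic theories are holomorphic. So is the VOA $V_L$ of a positive
definite even unimodular lattice $L$ \cite{flm,dong}. We admit $V=\mathbb C$, with $c=0$. Put
\[ \varphi=\prod_{m\ge1}(1-q^m),\qquad \Delta=q\varphi^{24}=q-24q^2+252q^3-\cdots, \]
\[ E_4=1+240q+2160q^2+\cdots,\qquad j=E_4^3/\Delta. \]
Recall that $E_4\equiv1\pmod{240}$. By \cite{zhu}, cf.\ \cite{hoehn}, the central charge $c$
of a holomorphic theory lies in $8\Z_{\ge0}$, and $\varphi^c\,\ch V$ is a modular form of
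weight $c/2$ for $SL_2(\Z)$. The forms $E_4^{c/8-3k}\Delta^k=q^k+\cdots$, $0\le k\le c/24$, are
a $\Z$-basis of the forms of this weight with integral coefficients. This motivates the
following notation, in which the variable $d$ keeps track of the central charge.

\begin{defin}
Let $\cR=\bigoplus_c\cR_c$ be the polynomial ring $\Z[x,d]$, graded by $\deg x=8$ and
$\deg d=24$. To $f\in\cR_c$ we associate the power series $f(q)$ obtained by substituting
\[ x\mapsto E_4/\varphi^8=1+248q+\cdots,\qquad d\mapsto q. \]
\end{defin}

For fixed $c$ the map $f\mapsto f(q)$ is injective, and we identify $\cR_c$ with its image.
By the above, $\ch V\in\cR_c$ for every holomorphic theory of central charge $c$. The usual
character is the modular function $q^{-c/24}\ch V$.

\begin{defin}
$\cG_c\subset\cR_c$ is the subgroup generated by the elements $\ch V$, where $V$ runs through
the holomorphic theories of central charge $c$. We put $\cG=\bigoplus_c\cG_c$.
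\end{defin}

Since $\ch(V\otimes W)=\ch V\cdot\ch W$, the group $\cG$ is a graded subring of $\cR$. It
contains $x=\ch V_{E_8}$.

\subsection{The subgroup predicted by topological modular forms}

\begin{defin}
For $n\ge0$ put $t_n=12/\gcd(12,n)$. Let $\cT=\bigoplus_c\cT_c$ be the subgroup of $\cR$
generated by
\[ x^ad^k\quad(a\ge1,\ k\ge0)\qquad\text{and}\qquad t_nd^n\quad(n\ge0). \]
\end{defin}

\begin{rema}\label{r-tmf}
1. The index of $V$, regarded as a $(0,1)$ theory, is the character divided by $\eta^{2c}$. This
is a weakly holomorphic modular form of weight $-c$. In this normalization $x$ becomes
$E_4\Delta^{-1}$ and $d$ becomes $\Delta^{-2}$.

2. In weights divisible by $4$, the image of $\pi_*\TMF$ is spanned by the forms
$E_4^a\Delta^b$ with $a\ge1$ and the forms $\frac{24}{\gcd(24,b)}\Delta^b$, cf.\
\cite[Proposition 4.6]{hop} and \cite{lp}. Thus $\cT_c$ consists precisely of those elements of
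$\cR_c$ whose index lies in the image of $\pi_{-2c}\TMF$.
\end{rema}

The following lemma is well known.

\begin{lemma}\label{l-const}
If $24\nmid c$ then $\cT_c=\cR_c$. If $c=24n$, the coefficient of $q^n$ in $f(q)$ is congruent
modulo $24$ to the coefficient of $d^n$ in $f\in\cR_c$. It therefore induces an isomorphism
$\cR_c/\cT_c\cong\Z/t_n\Z$.
\end{lemma}

\begin{proof}
If $24\nmid c$, every monomial of degree $c$ is divisible by $x$. If $c=24n$, the monomial
$x^{3i}d^{n-i}$ has the series $q^nj^i$. We must show that $24$ divides the constant term of
$j^i$ for $i\ge1$. Let $E_2=q\Delta'/\Delta$. Then $E_2\equiv E_4\equiv1\pmod{24}$, so
\[ j^i\equiv E_2\Delta^{-i}=-\frac1i\,q\frac{d}{dq}\Delta^{-i}\pmod{24}. \]
The right hand side has no constant term.
\end{proof}

\begin{conj}[Lin and Pei \cite{lp}]\label{c-lp}
$\cG\subset\cT$. Equivalently, $t_n$ divides $\dim V_n$ for every holomorphic theory $V$ of
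central charge $24n$.
\end{conj}

\section{Orbifolds and Operations on Characters}\label{s-orb}

\subsection{Cyclic orbifolds}

Let $V$ be holomorphic and let $g$ be an automorphism of finite order. Up to isomorphism there
is exactly one irreducible $g$-twisted module $V(g)$ \cite{dlm}. We denote by $V(g)_\Z$ the sum
of its $L_0$-eigenspaces with integral eigenvalue. We need the following special case of the
cyclic orbifold construction.

\begin{theorem}[{\cite[Section 5]{ems}}, using \cite{miy,cm}]\label{t-ems}
Let $g$ have prime order $p$. Assume that the lowest weights of $V(g),\ldots,V(g^{p-1})$ are
positive and lie in $\frac1p\Z$. Then
\[ V^g\oplus\bigoplus_{i=1}^{p-1}V(g^i)_\Z \]
carries the structure of a holomorphic theory, with the same central charge as $V$.
\end{theorem}

\subsection{Permutation orbifolds}

Throughout this subsection $c>0$, and either $p=2$, or $p=3$ and $24\mid c$. In both cases
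$24\mid(p^2-1)c$. For $m\ge0$ we put
\[ w(m)=\frac mp+\frac{(p^2-1)c}{24p}\ \in\ \frac1p\Z. \]

\begin{defin}
For $f\in\cR_c$ with $f(q)=\sum_ma_mq^m$ we define the power series
\begin{equation}\label{e-P}
P_pf=\frac{f(q)^p+(p-1)f(q^p)}{p}+(p-1)\sum_{m:\ w(m)\in\Z}a_m\,q^{w(m)}.
\end{equation}
\end{defin}

\begin{prop}\label{p-power}
If $f\in\cG_c$ then $P_pf\in\cG_{pc}$.
\end{prop}

\begin{proof}
Suppose first that $f=\ch V$. Let $g$ permute the factors of $V^{\otimes p}$ cyclically. For
$0<i<p$ the graded trace of $g^i$ is $f(q^p)$. Hence the first term of (\ref{e-P}) is the graded
dimension of $(V^{\otimes p})^g$.

By \cite{bdm}, the irreducible twisted module for a $p$-cycle has underlying space $V$, with
$V_m$ placed in weight $w(m)$. Since $w(0)$ is positive and lies in $\frac1p\Z$, Theorem
\ref{t-ems} applies. It yields a holomorphic theory of central charge $pc$ with graded
dimension $P_pf$.

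Now let $f,h\in\cG_c$ be arbitrary. Apart from the term $f^p/p$, the expression (\ref{e-P}) is
additive in $f$. Therefore
\begin{equation}\label{e-add}
P_p(f+h)-P_pf-P_ph=\sum_{i=1}^{p-1}\frac1p\binom pi f^ih^{p-i}\ \in\ \cG_{pc}.
\end{equation}
Thus $P_p$ induces a homomorphism of additive groups $\cG_c\to\Q[[q]]/\cG_{pc}$. It vanishes on
the generators $\ch V$, hence identically.
\end{proof}

\begin{lemma}\label{l-values}
For $e\in\Z$ and $n\ge1$ we have
\[ P_2(ed^n)=\frac{e(e+3)}2\,d^{2n},\qquad P_3(ed^n)=\frac{e(e^2+8)}3\,d^{3n}. \]
Furthermore, $P_2(x^2d)=x^4d^2-495\,xd^3$.
\end{lemma}

\begin{proof}
For $f=ed^n$ we have $f(q)=eq^n$ and $w(n)=pn$. So (\ref{e-P}) equals
\[ \Bigl(\frac{e^p+(p-1)e}{p}+(p-1)e\Bigr)q^{pn}, \]
which gives the first two formulae.

For $f=x^2$ we have $c=16$, $f(q)=1+496q+\cdots$ and $w(m)=1+m/2$. Hence
$P_2(x^2)=1+497q+\cdots$, the additional state being the twisted ground state. By Proposition
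\ref{p-power} this series lies in $\cR_{32}=\Z x^4+\Z xd$. Since $x^4=1+992q+\cdots$, it equals
$x^4-495\,xd$.

Finally, replacing $f$ by $fd$ replaces $(m,c)$ by $(m+1,c+24)$. For $p=2$ this raises $w(m)$
by $2$. Hence $P_2(fd)=d^2P_2f$, and the last formula follows.
\end{proof}

\subsection{Reflection orbifolds and seven lattices}

Let $L$ be a positive definite even unimodular lattice of rank $c>0$. The norm of a vector is
its square length. Let $r_i$ be the number of vectors of norm $2i$, and define integers
$b_k=b_k(L)$ by
\begin{equation}\label{e-theta}
\sum_{i\ge0}r_iq^i=\sum_{0\le k\le c/24}b_k\,E_4^{c/8-3k}\Delta^k.
\end{equation}
Then $b_0=1$ and $\ch V_L=\sum_kb_k\,x^{c/8-3k}d^k$.

\begin{prop}\label{p-half}
Let $c\ge24$ and $k=\lfloor c/24\rfloor$. Assume that $x^{c/8-3i}d^i\in\cG$ for all $i<k$. Then
\[ \tfrac12\,b_k(L)\,x^{c/8-3k}d^k\in\cG. \]
\end{prop}

\begin{proof}
Let $\theta$ be the standard involution of $V_L$ lifting $-1$. We use the following facts from
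\cite{flm}, cf.\ also \cite{dgm}. The graded trace of $\theta$ is $\prod_{m\ge1}(1+q^m)^{-c}$,
and the irreducible $\theta$-twisted module has graded dimension
\[ 2^{c/2}q^{c/16}\prod_{m\ge1}(1-q^{m-1/2})^{-c}. \]
Both series depend only on $c$. As $c/16$ is positive and lies in $\frac12\Z$, Theorem
\ref{t-ems} provides a holomorphic theory with graded dimension $\frac12\ch V_L+s_c$, where
$s_c$ is independent of $L$. Subtracting the corresponding expression for $E_8^{c/8}$, we obtain
\[ \sum_{i=1}^k\tfrac12\,b_i(L)\,x^{c/8-3i}d^i\in\cG. \]
In particular the $b_i$ with $i\ge1$ are even. By assumption the terms with $i<k$ lie in $\cG$,
and hence so does the last term.
\end{proof}

Comparing coefficients in (\ref{e-theta}), we find
\begin{align}
b_1&=r_1-30c && (c\ge24),\label{e-b1}\\
b_2&=r_2-(450c^2-3330c)-(30c-744)\,b_1 && (c\ge48),\label{e-b2}\\
b_3&\equiv r_3-12r_1\pmod{16} && (c\ge72).\label{e-b3}
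\end{align}
For (\ref{e-b3}) we used $E_4\equiv1\pmod{16}$, which gives $r_1\equiv b_1$ and
$r_3\equiv252b_1-48b_2+b_3$.

We follow the notation of \cite[Chapter 4]{cs}. The root lattice $A_{m-1}$ has determinant $m$.
The numbers of its vectors of norm $2$, $4$ and $6$ are, respectively,
\[ m(m-1),\qquad6\binom m4,\qquad20\binom m6+m(m-1)(m-2). \]
For $0<i<m$, the glue class $[i]\in A_{m-1}^*/A_{m-1}\cong\Z/m\Z$ has minimal norm $i(m-i)/m$,
attained by $\binom mi$ vectors.

Besides the even unimodular lattices $D_c^+$ for $c=24,48,56$, we use the lattices $L_c=R+\Z v$
given by the following table.
\[
\begin{array}{c|c|c|c|c|c}
 & R & \det R & \text{class of }v & \text{order} & \text{minimal norm}\\ \hline
L_{24} & A_{24} & 5^2 & [5] & 5 & 4\\
L_{32} & A_{31}\oplus A_1 & 8^2 & ([4],[1]) & 8 & 4\\
L_{56} & A_{53}\oplus A_2\oplus A_1 & 18^2 & ([3],[1],[1]) & 18 & 4\\
L_{72} & A_{36}\oplus A_{36} & 37^2 & ([1],[6]) & 37 & 6
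\end{array}
\]
In each case $v\in R^*$ has even norm, and its order modulo $R$ is $\sqrt{\det R}$. Hence $L_c$
is even and unimodular of rank $c$.

\begin{lemma}\label{l-lattices}
We have
\begin{align*}
b_1(L_{24})&=-120, & b_1(D_{24}^+)&=384, & b_1(L_{32})&=34,\\
b_2(D_{48}^+)&=3\cdot2^{15}, & b_2(D_{56}^+)&=7\cdot2^{16}, & b_2(L_{56})&=-120498,
\end{align*}
and $b_3(L_{72})\equiv8\pmod{16}$.
\end{lemma}

\begin{proof}
For $c\ge24$ the vectors of $D_c^+$ outside $D_c$ have norm at least $c/4\ge6$. So
$r_1=2c(c-1)$ and $r_2=2c+16\binom c4$. For $c=24$ this gives $r_1=1104$ and $b_1=384$. For
$c=48$ and $c=56$, equations (\ref{e-b1}) and (\ref{e-b2}) give $b_1=3072$ and $b_1=4480$, and
then
\begin{align*}
b_2(D_{48}^+)&=3113376-876960-696\cdot3072=98304=3\cdot2^{15},\\
b_2(D_{56}^+)&=5876752-1224720-936\cdot4480=458752=7\cdot2^{16}.
\end{align*}

In $L_{24}$ and $L_{32}$, every vector outside $R$ has a component of norm at least $7/2$ in
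the span of the first summand. Thus $r_1=600$ and $r_1=992+2=994$, respectively. This gives
$b_1=-120$ and $b_1=34$.

In $L_{56}$, the classes $iv$ with $2\le i\le16$ have norm at least $6\cdot48/54>4$. The classes
$\pm v$ have minimal norm $4$, attained by $\binom{54}3\cdot3\cdot2$ vectors each. The lattice
$A_2\oplus A_1$ has $8$ vectors of norm $2$ and $12$ of norm $4$. Therefore $r_1=2862+8=2870$
and
\[ r_2=6\binom{54}4+2862\cdot8+12+12\binom{54}3=1897506+22896+12+297648=2218062. \]
Hence $b_1=1190$ and $b_2=2218062-1224720-936\cdot1190=-120498$.

The non-zero glue classes of $L_{72}$ are $([i],[i'])$ with $i'\equiv6i\pmod{37}$ and
$1\le|i|,|i'|\le18$. Each component has norm at least $36/37$. If the class contains a vector
of norm at most $6$, each component therefore has norm at most $186/37$, which forces
$|i|,|i'|\le6$. The only such classes are $\pm([1],[6])$ and $\pm([6],[-1])$. Each has minimal
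norm $6$, attained by $37\binom{37}6$ vectors.

The lattice $A_{36}$ has $1332$ vectors of norm $2$, $396270$ of norm $4$, and
$20\binom{37}6+46620$ of norm $6$. Thus $r_1=2664$ and
\[ r_3=2\Bigl(20\binom{37}6+46620\Bigr)+2\cdot1332\cdot396270+4\cdot37\binom{37}6. \]
The numbers $\binom{37}6=2324784$, $2\cdot1332\cdot396270$ and $12r_1$ are divisible by $16$. So
(\ref{e-b3}) gives $b_3\equiv2\cdot46620\equiv8\pmod{16}$.
\end{proof}

\section{The Span of the Characters}\label{s-main}

\subsection{The inclusion $\cT\subset\cG$}

We will repeatedly use the following observation. If $\mu$ is a monomial, the integers $e$ with
$e\mu\in\cG$ form an ideal, so we may pass to greatest common divisors.

\begin{prop}\label{p-gens}
The ring $\cG$ contains the elements
\[ x,\quad12d,\quad xd,\quad6d^2,\quad xd^2,\quad4d^3,\quad xd^3,\quad3d^4. \]
\end{prop}

\begin{proof}
We already know that $x\in\cG$. The other elements are obtained in order of increasing degree.
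The values of $b_k$ are taken from Lemma \ref{l-lattices}, and those of $P_p$ from Lemma
\ref{l-values}. The operations $P_p$ preserve $\cG$ by Proposition \ref{p-power}.

{\it Degree 24.} Proposition \ref{p-half}, applied to $L_{24}$ and $D_{24}^+$, gives $60d$ and
$192d$. Hence $12d\in\cG$.

{\it Degree 32.} Applied to $L_{32}$, it gives $17xd$. Since also $x\cdot12d\in\cG$, we have
$xd\in\cG$. Consequently $x^ad^i\in\cG$ whenever $a\ge i$. This verifies the hypothesis of
Proposition \ref{p-half} for $c=48$, $56$ and $72$.

{\it Degree 48.} The lattice $D_{48}^+$ gives $3\cdot2^{14}d^2$, and $P_2(12d)=90d^2$. Hence
$6d^2\in\cG$.

{\it Degree 56.} The lattices $L_{56}$ and $D_{56}^+$ give $60249\,xd^2$ and
$7\cdot2^{15}xd^2$. We also have $12d\cdot xd=12xd^2$. The first coefficient is odd and the
second is prime to $3$. Hence $xd^2\in\cG$.

{\it Degree 72.} We have $P_3(12d)=608d^3$ and $12d\cdot6d^2=72d^3$, so $8d^3\in\cG$. The
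lattice $L_{72}$ gives $ed^3$ with $e\equiv4\pmod8$. Hence $4d^3\in\cG$.

{\it Degree 80.} Both $x^2d$ and $x^4d^2$ lie in $\cG$. So does
$x^4d^2-P_2(x^2d)=495\,xd^3$. Together with $x\cdot4d^3$ this gives $xd^3\in\cG$.

{\it Degree 96.} We have $P_2(6d^2)=27d^4$ and $12d\cdot4d^3=48d^4$. Hence $3d^4\in\cG$.
\end{proof}

\begin{theorem}\label{t-main}
For every $c\in8\Z_{\ge0}$ we have $\cT_c\subset\cG_c$. That is, every element of $\cR_c$ whose
index comes from $\TMF$ is an integral linear combination of characters of holomorphic theories
of central charge $c$.
\end{theorem}

\begin{proof}
Let $n\ge0$. Write $n=4s+r=3s'+r'$ with $0\le r\le3$ and $0\le r'\le2$. By Proposition
\ref{p-gens}, $\cG$ contains
\[ xd^r\,(3d^4)^s=3^s\,xd^n\qquad\text{and}\qquad xd^{r'}(4d^3)^{s'}=4^{s'}xd^n. \]
Hence it contains $xd^n$, and therefore $x^ad^n$ for all $a\ge1$.

Since $(t_0,t_1,t_2,t_3)=(1,12,6,4)$, the ring $\cG$ also contains
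\[ t_rd^r\,(3d^4)^s=3^st_r\,d^n\qquad\text{and}\qquad t_{r'}d^{r'}(4d^3)^{s'}=4^{s'}t_{r'}\,d^n. \]
These coefficients have no prime divisors other than $2$ and $3$. The first has the same
$2$-part as $t_n$, and the second has the same $3$-part as $t_n$. Their greatest common divisor
thus divides $t_n$, and $t_nd^n\in\cG$.
\end{proof}

Combining this with Lemma \ref{l-const}, we obtain the following.

\begin{coro}\label{c-full}
\begin{itemize}
\item[(i)] If $24\nmid c$ or $288\mid c$, then $\cG_c=\cR_c$.
\item[(ii)] Let $c=24n$, and let $\ell:\cR_c\to\Q/\Z$ be a homomorphism that vanishes on the
characters of all holomorphic theories of central charge $c$. Then $\ell$ is an integral
multiple of the homomorphism $\sum_ma_mq^m\mapsto a_n/t_n$.
\item[(iii)] Conjecture \ref{c-lp} is equivalent to $\cG=\cT$.
\end{itemize}
\end{coro}

\begin{rema}
1. By (i) and Remark \ref{r-tmf}, the modular form $\Delta^{-24}$, which corresponds to the
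inverse periodicity class of $\TMF$, is an integral combination of indices of bosonic
holomorphic theories with $c=288$.

2. The extremal element of $\cR_{24n}$ is the one that agrees with $\prod_{m\ge2}(1-q^m)^{-1}$
up to and including order $q^n$ \cite{hoehn,wit}. Whenever it passes the test of \cite{lp}, for
instance if $12\mid n$, it lies in $\cG_{24n}$. In these cases no linear congruence valid for
all holomorphic theories can rule out an extremal theory.

3. By Borcherds' theorem and Lemma \ref{l-const}, $24$ divides $b_n(L)$ for every $L$ of rank
$24n>0$. So Proposition \ref{p-half} never produces a multiple of $d^n$ with coefficient
indivisible by $12$. It is the operations $P_p$ that overcome this barrier.
\end{rema}

\subsection{A reduction of the divisibility conjecture}

For $n\ge0$ let $e_n$ be the positive generator of the ideal $\{e\in\Z\mid ed^n\in\cG\}$. By
Theorem \ref{t-main} we have $e_n\mid t_n$, and $\cG_{24n}$ is spanned by $e_nd^n$ together with
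the monomials divisible by $x$. By Lemma \ref{l-const}, $e_n$ is therefore the greatest common
divisor of the numbers $\dim V_n$, where $V$ has central charge $24n$. Conjecture \ref{c-lp}
says that $e_n=t_n$ for all $n$. Since $\cG$ is a ring,
\begin{equation}\label{e-sub}
e_{m+n}\mid e_me_n.
\end{equation}

\begin{prop}
Conjecture \ref{c-lp} holds if and only if there are infinitely many $N\equiv2\pmod{12}$ such
that $6\mid\dim V_N$ for all holomorphic theories $V$ of central charge $24N$.
\end{prop}

\begin{proof}
For these $N$ we have $t_N=6$, so the condition is necessary. Conversely, assume that
$e_n\ne t_n$ for some $n$. We show that $6\nmid e_N$ for all large $N\equiv2\pmod{12}$.

Suppose that $3\mid t_n/e_n$. Then $3\nmid n$ and $3\nmid e_n$. Every large $N\equiv2\pmod3$ has
the form $an+3b$ with $a\in\{1,2\}$ and $b\ge0$. Since $e_3\mid4$, (\ref{e-sub}) shows that
$3\nmid e_N$.

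Otherwise $2\mid t_n/e_n$. We claim that $e_{n'}$ is odd for some $n'\equiv2\pmod4$. If
$n\equiv2\pmod4$ we can take $n'=n$. If not, then $n$ is odd and $4\nmid e_n$, and we take
$n'=2n$. By (\ref{e-sub}), Proposition \ref{p-power} and Lemma \ref{l-values}, $e_{2n}$ divides
both $e_n^2$ and $e_n(e_n+3)/2$. The former is odd if $e_n$ is odd, and the latter is odd if
$e_n\equiv2\pmod4$. This proves the claim. Since $e_4\mid3$, (\ref{e-sub}) now shows that $e_N$
is odd for all $N\ge n'$ with $N\equiv2\pmod4$.
\end{proof}

\subsection{Congruences for a single theory}

So far the central charge was fixed and the congruences were linear. If the central charge may
vary, the twisted ground state met in Lemma \ref{l-values} also excludes all nonlinear
congruences among finitely many degeneracies.

\begin{theorem}
Let $M,k\ge1$ and $a_1,\ldots,a_k\in\Z$. Then there is a holomorphic theory $V$ with
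$\dim V_i\equiv a_i\pmod M$ for $1\le i\le k$.
\end{theorem}

\begin{proof}
Let $U_M$ be the finite multiplicative group of elements of $(\Z/M\Z)[q]/(q^{k+1})$ with
constant term $1$. The images of the series $\ch V$ form a submonoid of $U_M$, hence a subgroup
$H$. We must show that $H=U_M$.

Choose $r\ge2k$ such that the series of $x^r$ is trivial in $U_{2M}$. For $1\le i\le k$ consider
$f=x^{2i}$ and $h=x^{2i+r}$. These are characters of tensor powers of $V_{E_8}$. By the proof of
Proposition \ref{p-power}, $P_2f$ and $P_2h$ are characters of holomorphic theories.

Since $f\equiv h$ modulo $(2M,q^{k+1})$, the first terms of (\ref{e-P}) for $f$ and $h$ agree
modulo $(M,q^{k+1})$. The second term is $q^i+O(q^{i+1})$ for $f$. For $h$ it is $O(q^{k+1})$,
because there $w(0)=i+r/2>k$. Hence $H$ contains $P_2f/P_2h=1+q^i+O(q^{i+1})$.

Filter $U_M$ by the order of vanishing of $u-1$. The successive quotients are copies of
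$\Z/M\Z$, and the elements just found generate them. Thus $H=U_M$.
\end{proof}

\end{document}
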